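\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}

\title{De Oraculis Fortuitis ex Parvis Partibus Factis\\[.6ex]
  \large (\emph{lat.} On Random Oracles Made of Small Parts)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We build a random oracle from one public random function or
  permutation on $n$ bits.  The number of calls is optimal, up to
  constant factors, at every security level from the birthday bound to
  $2^n/\poly(n)$.  Specifically, for indifferentiability against
  $2^{(1-\eps)n}$ queries, $\Theta(1/\eps)$ calls per $n$ bits of input
  are necessary and sufficient.  The construction is explicit, and its
  fixed-length core has a simulator running in near-linear time.
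  Earlier constructions with this security, due to Maurer and Tessaro,
  either made polynomially many calls in $n$ or relied on expanders
  known only to exist.  We also obtain wide ideal permutations with the
  same security from $O(1/\eps)$ calls.  The upper bounds are new; the
  lower bound adapts a known counting attack.
\end{abstract}

\section{Introduction}

Domain extension is a basic problem in the theory of cryptographic
hashing.  A hash function is assembled from a primitive of fixed width,
and is then used as if it were a random oracle.  This use is justified
by proving the construction \emph{indifferentiable} from a random
oracle \cite{mrh,cdmp}: an adversary who may also call the primitive
cannot tell the two apart.  Results of this kind differ in three
respects:

\begin{description}
\item[Primitive:] The construction calls a public random function
  $\pi:\bits^n\to\bits^n$, or a public random permutation of $\bits^n$.
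  In the second case the adversary can also call $\pi^{-1}$.

\item[Security:] The guarantee holds up to some number of queries.  We
  write this number as $2^{(1-\eps)n}$, so the birthday bound is
  $\eps=\frac12$.  The primitive contains at most $n2^n$ random bits,
  so nothing much beyond $2^n$ is possible.

\item[Rate:] The cost of the construction is the number of calls to
  $\pi$ per $n$ bits of input.
\end{description}

The standard iterated modes make a constant number of calls per block,
but they break at the birthday bound, when the adversary starts finding
collisions in the chaining value.  A wider chaining value would help,
but it does not fit in the input of~$\pi$.  Maurer and Tessaro
\cite{mt} showed in 2007 that every constant $\eps>0$ can nevertheless
be reached in polynomial time.  Their method needs very unbalanced
expanders, and they could make it efficient only by assuming a graph
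whose existence is proved nonconstructively.

To our knowledge, no explicit construction since then (see
Section~\ref{sec:previous}) has combined (1)~security $2^{(1-\eps)n}$
for arbitrarily small constant $\eps$ with (2)~a number of calls per
block that is independent of~$n$.

\subsection{Our results}

We give such a construction, and determine the best dependence on
$\eps$.  Throughout the paper, the primitive may be of either kind, and
\[ c_0\,\frac{\lg n}{n}\;\le\;\eps\;\le\;\frac12 \]
for a sufficiently large constant $c_0$.\footnote{We write $\lg$ for
$\log_2$, and $[k]$ for $\{0,\dots,k-1\}$.  Note that this range is
nonempty only for large~$n$.}  We begin with the limit that we will
match.  It follows from the greedy attack of Rogaway and Steinberger
\cite{rs} and Stam \cite{stam}, and we prove it in
Section~\ref{sec:lb}.

\begin{theorem}\label{thm:lb}
  Let $2n\le L\le 2^{\eps n}$.  Suppose a construction on $L$-bit
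  inputs makes at most $L/(8\eps n)$ calls to $\pi$.  Then an adversary
  making $2^{(1-\eps)n}$ queries has advantage at least $\frac12$
  against every simulator, however inefficient.
\end{theorem}

Our main result, proved in Section~\ref{sec:long}, attains this bound:

\begin{theorem}\label{thm:main}
  There is an explicit hash function $\bits^*\to\bits^n$ that makes
  $O\big(\frac1\eps(1+\frac{|x|}{n})\big)$ calls to $\pi$ on input $x$,
  and is indifferentiable from a random oracle with advantage at most
  $2^{-n}$ against $2^{(1-\eps)n}$ queries.  The simulator runs in
  expected polynomial time.
\end{theorem}

At the low end of the range of $\eps$, this gives security
$2^n/\poly(n)$ with the optimal $\Theta(n/\lg n)$ calls per block.  All
the difficulty is already present for inputs of a few blocks, which we
treat in Section~\ref{sec:fixed}:

\begin{theorem}\label{thm:fixed}
  Fix an integer $\kappa\ge1$, on which $c_0$ and the hidden constants
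  may depend.  There is an explicit function
  $\bits^{\kappa n}\to\bits^{\kappa n}$ that makes $O(1/\eps)$ calls to
  $\pi$, and is indifferentiable from a random function with advantage
  at most $2^{-2n}$ against $q\le2^{(1-\eps)n}$ queries.  The simulator
  makes $O(q/\eps^2)$ queries and runs in expected time
  $q\cdot\poly(n)$.
\end{theorem}

Section~\ref{sec:long} also draws the following consequence:

\begin{theorem}\label{thm:perm}
  Fix an integer $k\ge10$.  There is an explicit permutation of
  $\bits^{2kn}$, computable in both directions with $O(1/\eps)$ calls to
  $\pi$, that is indifferentiable from a random permutation with
  advantage at most $2^{-n}$ against $2^{(1-\eps)n}$ queries.  The
  simulator runs in expected polynomial time.
\end{theorem}

Our main tool comes from dynamic dictionaries.  Demaine, Meyer auf der
Heide, Pagh and P\v{a}tra\c{s}cu \cite{dmpp} needed a highly independent
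permutation, for which no construction was available.  They managed
without one by spreading the keys over columns, so that no column is
crowded, and giving \emph{each column its own weak hash function}.  When
the set changes over time, they judge each key at the moment of its
insertion.  We use the same plan to manage without the missing expander.
The chaining value is a column, and each step of the chain obtains from
$\pi$ its own weak hash function.  This function is applied to the whole
message read so far, and separates the few messages that have collided.
The new difficulty is that all these functions are public, and the
adversary decides the order in which they are revealed.

Table~\ref{tab} compares our bounds with the earlier ones.  We have not
optimized constants, and ours are far too large for practice.  We also
leave open the last $\poly(n)$ factor in security.

\begin{table}
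  \centering\small
  \begin{tabular}{|llll|}
    \hline
    \textbf{Primitive} & \textbf{Security} & \textbf{Calls per block} &
    \textbf{Reference}\\ \hline
    function or permutation & below $2^{n/2}$ & $O(1)$ & \cite{cdmp,sponge}\\
    permutation & below $2^{2n/3}$ & $O(1)$ & \cite{lm}\\
    function & $2^{(1-\eps)n}$ & $\poly(n)$ & \cite{mt}\\
    function & $2^{(1-\eps)n}$ & $O_\eps(1)$, nonconstructive & \cite{mt}\\
    function or permutation & $2^{(1-\eps)n}$ & $\Theta(1/\eps)$ &
      $O$ in \S\ref{sec:long}; $\Omega$ in \S\ref{sec:lb}\\ \hline
  \end{tabular}
  \caption{Indifferentiable hashing from a primitive with $n$-bit
    inputs.}
  \label{tab}
\end{table}

\subsection{Previous work}\label{sec:previous}

Indifferentiability is due to Maurer, Renner and Holenstein \cite{mrh}.
Coron et al.~\cite{cdmp} established it for variants of
Merkle--Damg{\aa}rd, and Bertoni et al.~\cite{sponge} for the sponge, in
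both cases up to the birthday bound on the internal state.  Past that
bound, collisions not only appear but multiply along a chain, as Joux
\cite{joux} observed.  Lefevre and Mennink \cite{lm} couple two sponges
and reach two thirds of the capacity.

The closest work is that of Maurer and Tessaro \cite{mt}, and we keep
their division into two layers.  The first layer limits the number of
messages that the adversary can evaluate, and the second is programmed by
the simulator.  Their first layer is a fixed expander that can be
inverted efficiently.  Ours is a chain, whose expansion is supplied by
$\pi$ itself and holds only against adversaries with boundedly many
queries.  Dodis and Steinberger \cite{ds11} pass the birthday bound for
the related problem of message authentication, also with polynomial
overhead.

For permutations, there are indifferentiable ways to widen the domain
using Feistel networks \cite{hkt,dai} or confusion-diffusion networks
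\cite{dssl}, with proofs that stop at or before the birthday bound of the
primitive.  Summing permutations is a standard way to imitate a function
of the same width \cite{lucks}.  Its indifferentiability is delicate when
there are two summands \cite{gunsing}, and we avoid this issue by summing
$\Theta(1/\eps)$ fresh values.

When the tables are secret, the analogous problem is highly independent
hashing with few probes \cite{siegel,cpt,larsen,dlw}.  No simulator is
needed there.  Two of our ingredients have counterparts in that
literature: Christiani, Pagh and Thorup \cite{cpt} absorb a key one short
character at a time, and tornado tabulation \cite{tornado} derives each
new character from all earlier lookups.

\subsection{Details of the model}

A construction $C$ is a deterministic algorithm with access to $\pi$.
We call it \emph{explicit} if it is uniform and runs in polynomial time.
Let $F$ be the ideal object with the same interface as~$C$.  In the
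\emph{real world}, the adversary has access to $C^\pi$ and $\pi$.  In the
\emph{ideal world}, it has access to $F$ and to a stateful randomized
\emph{simulator}, which plays the role of $\pi$.  The simulator can query
$F$, but does not see the adversary's queries to~$F$.  The advantage is
the difference between the probabilities that the adversary outputs $1$
in the two worlds.  We say that $C$ is indifferentiable if one simulator
makes the advantage small for all adversaries.

Adversaries are classical and computationally unbounded, so we can take
them to be deterministic when proving upper bounds.  For inputs of
unbounded length, a query $x$ counts as $1+|x|/n$ queries.  Finally,
truncating the output of $C$ preserves indifferentiability, since the
simulator can choose the discarded bits itself.

\section{Chains with Small Buckets}\label{sec:chain}

Fix $\kappa$, let $L=\kappa n$, and define
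\[
 g=\Big\lfloor\frac{\eps n}{6}\Big\rfloor,\quad
 b=2\Big\lfloor\frac{n-3g}{2}\Big\rfloor,\quad
 \mu=\Big\lceil\frac{16n}{g}\Big\rceil,\quad
 m=\mu^2,\quad
 t=\Big\lceil\frac Lg\Big\rceil,\quad
 d=t+\mu .
\]
Thus $g\mu\ge16n$ and $\mu,d=O(1/\eps)$.  Since
$2^{g/2}\ge n^{c_0/14}$, we can choose $c_0$ so that $2^{g/2}$ exceeds
each of the finitely many polynomials in $n$ to which we compare it.

Pad a message $x\in\bits^L$ with zeros and cut it into $d$
\emph{characters} $x_0,\dots,x_{d-1}$ of $g$ bits.  The last $\mu$
characters are always zero.  A \emph{node} of level $j\le d$ is a prefix
$x_0\cdots x_{j-1}$ of a padded message.  We identify nodes with distinct
integers in $[2^{L+g}]$, by recording the level and the message bits.  We
will use a family of weak hash functions $f_K$ from nodes to $\Lambda$-bit
strings, where $\Lambda=O(n)$ and the key $K$ has $2\Lambda$ bits.  It is
defined in Section~\ref{sec:bias}.

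A \emph{link cell} has a name $(j,v,\alpha,\sigma)$, consisting of a level
$j\in[d]$, a \emph{column} $v\in\bits^b$, a \emph{label}
$\alpha\in\bits^g$, and a character $\sigma$.  Its content is a triple
$(v',K,K')$, consisting of a column and two keys.  The key $K'$ is not
used until Section~\ref{sec:fixed}.

Each node $y$ of level $j$ has a \emph{path} of $j$ link cells, a column
$v(y)$ and a label $\alpha(y)$.  For the root, the path is empty and the
column and label are zero.  The path of a child $y\sigma$ is the path of
$y$ followed by the cell $(j,v(y),\alpha(y),\sigma)$.  If the cells on the
path of a node $y$ of level $j\ge1$ contain
$(v'_i,K_i,K'_i)$ for $i\in[j]$, then
\[
  v(y)=v'_{j-1},\qquad
  \alpha(y)=\text{the first $g$ bits of }\bigoplus_{i<j}f_{K_i}(y).
\]
The \emph{bucket} of $y$ is $(j,v(y),\alpha(y))$.  There are at most
$(d+1)2^{b+g}\le2^n$ buckets.

Now suppose that only some cells have been \emph{filled} with content.  A
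node is \emph{live} if its whole path is filled, and a message is
\emph{complete} if its node of level $d$ is live.

\begin{theorem}\label{thm:chain}
  Suppose link cells are filled one per step, in an arbitrary adaptive
  order, for at most $2^{b-g-1}$ steps.  Suppose each new content is
  \emph{smooth}: given the past and the name of the cell, it takes every
  value with at most twice the uniform probability.  Then, except with
  probability $2^{-5n}$:
  \begin{itemize}
  \item no bucket ever holds more than $m$ live nodes;
  \item no step completes more than $m$ messages.
  \end{itemize}
\end{theorem}

To see why this should hold, note that the adversary fills only a
$2^{-g}$ fraction as many cells as there are columns.  It can find many
collisions, but no column will be reached from $\mu$ cells.  Without
labels, these small collisions could compound from level to level.  With
labels, the nodes that share a column are scattered over $2^g$ buckets
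before the next collision can act on them.  The obstacle is that a cell
may be filled after the cells that follow it.  One step can then set off
a cascade through cells whose keys the adversary already knows.  This is
why every key on the path contributes to every later label: whichever
cell is filled last, its key governs the whole cascade.

\subsection{Weak hash functions}\label{sec:bias}

We use the powering construction of Alon, Goldreich, H{\aa}stad and
Peralta \cite{aghp}.  Let
\[ s_0=\max\{\,g(\mu+d),\; b+3\mu(19g+18)\,\}=O(n). \]
Let $\Lambda$ be the least number of the form $2\cdot3^i$ with
$\Lambda\ge L+g+s_0$.  For such $\Lambda$, the polynomial
$X^\Lambda+X^{\Lambda/2}+1$ is irreducible, and gives an explicit
representation of $\mathbb F=\mathrm{GF}(2^\Lambda)$.  For
$K=(a,a')\in\mathbb F^2$, define $f_K(y)=a'a^y$.

\begin{lemma}\label{lem:bias}
  Let $y_1,\dots,y_k$ be distinct nodes, and let $K$ be uniform.  Any
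  $s\le s_0$ linearly independent parities of the bits of
  $f_K(y_1),\dots,f_K(y_k)$ take prescribed values with probability at
  most $2^{1-s}$.
\end{lemma}

\begin{proof}
  A nonzero parity has the form $\mathrm{Tr}(a'p(a))$, where
  $p(X)=\sum_i\lambda_iX^{y_i}$ is a nonzero polynomial of degree below
  $2^{L+g}$.  Its bias is $\Pr[p(a)=0]\le2^{L+g-\Lambda}\le2^{-s}$.  By
  Fourier inversion, the probability of any outcome is at most $2^{-s}$
  plus the largest bias.
\end{proof}

\subsection{Analysis of one step}

A node is \emph{newborn} in a step if it becomes live in that step.  We
define three failures:
\begin{enumerate}
\item[(F1)] The contents of $\mu$ filled cells of one level have the same
  column.
\item[(F2)] One bucket has received newborn nodes in $\mu$ different
  steps.
\item[(F3)] In one step, the newborn nodes of one bucket, together with
  their newborn ancestors, number at least $\mu$.
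\end{enumerate}

Consider a step that fills a cell $z$ of level $i$ with
$(v^*,K^*,K'^*)$.  Let $P$ be the set of live nodes in the bucket named by
$z$.  A newborn node of level $j$ descends from a node of $P$, and its
newborn ancestors, counting itself, are those of levels $i+1,\dots,j$.
Its path consists of the path of that node of $P$, then $z$, and then
$j-i-1$ cells that were filled earlier.

Absence of failures implies Theorem~\ref{thm:chain}.  By (F2) and (F3),
each bucket holds at most $\mu^2=m$ live nodes.  If the step completes a
message, then $d-i<\mu$ by (F3), so $i>t$.  All remaining characters are
then zero, so each node of $P$ has just one descendant of level $d$.
Hence at most $|P|\le m$ messages are completed.

We stop the process at the first failure, so we may assume that none has
occurred before the current step.  In this subsection we take the new
content to be uniform.  Smoothness will cost a factor of two.  We rely on
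two facts.

First, \emph{walking backwards is cheap}.  Given a column, fewer than
$\mu$ previously filled cells of a given level contain it, by (F1).  Thus,
if we know the bucket in which a path ends, each of its cells above level
$i$ can be specified, from last to first, in at most $\mu$ ways.  These
choices range over sets determined by the past.

Second, \emph{labels are hard to hit}.  Once the path of a newborn node
$y$ is specified, $\alpha(y)$ is the first $g$ bits of $f_{K^*}(y)$, plus a
string determined by the past.  By Lemma~\ref{lem:bias}, any
$k\le\mu+d$ distinct nodes with specified paths receive prescribed labels
with probability at most $2^{1-gk}$, independently of $v^*$.

\paragraph{Reaching a given bucket.}
Fix a bucket of level $j=i+h$, where $h\ge1$.  A newborn node in this
bucket is specified by a node of $P$ and $h-1$ old cells, in at most
$m\mu^{h-1}$ ways.  For each choice, $v^*$ must equal the column in the
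name of the first old cell, or the column of the bucket if $h=1$.  In
addition, $h$ nodes must receive prescribed labels, namely those in the
names of the old cells and that of the bucket.  So the bucket receives a
newborn node with probability at most
\begin{equation}\label{eq:reach}
  m\mu^{h-1}\cdot2^{-b}\cdot2^{1-gh}\;\le\;2^{-b}.
\end{equation}

\paragraph{Crowding a given bucket.}
Suppose (F3) occurs at a fixed bucket.  We extract a witness.  Take the
newborn nodes of the bucket one at a time, each with its newborn
ancestors, and stop as soon as at least $\mu$ nodes have been collected.
The total number $H$ of nodes satisfies $\mu\le H<\mu+d$.

Each node taken contributes a nonempty \emph{segment}, consisting of
itself and its newborn ancestors not collected earlier.  A segment of $h$
nodes ends in the fixed bucket, so the $h$ cells that create its nodes can
be specified backwards in at most $\mu^h$ ways.  (A cell of level $i$ can
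only be $z$.)  The parent of its first node is in $P$ or was collected
earlier, which leaves at most $m+\mu$ choices.  There are fewer than $2^H$
ways to choose the lengths of the segments.  Altogether, the number of
descriptions of size $H$ is at most
\[ \big(2\mu(m+\mu)\big)^H\;\le\;2^{gH/2}. \]

A description determines the nodes, since characters are part of the names
of cells, and it determines their paths.  Discard it unless it yields $H$
distinct nodes.  It also prescribes a label for every node: the label in
the name of the next cell of its segment or, for the last node of a
segment, the label of the bucket.  Therefore (F3) occurs at this bucket
with probability at most
\begin{equation}\label{eq:crowd}
  \sum_{H\ge\mu}2^{gH/2}\cdot2^{1-gH}\;\le\;2^{2-g\mu/2}\;\le\;2^{2-8n}.
\end{equation}

\subsection{Coping with many steps}

Let $Q\le2^{b-g-1}$ bound the number of steps.  By smoothness, each step
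puts a given column in the new cell with conditional probability at most
$2^{1-b}$.  So this happens in $\mu$ steps with probability at most
\[ \binom Q\mu\,2^{(1-b)\mu}\;\le\;2^{-g\mu}\;\le\;2^{-16n}. \]
There are at most $2^n$ choices of a level and a column, so (F1) has
probability at most $2^{-15n}$.  By \eqref{eq:reach}, the same calculation
applies to (F2).  For (F3), we multiply \eqref{eq:crowd} by $2$ for
smoothness, by $2^n$ for the buckets and by $2^n$ for the steps, obtaining
$2^{3-6n}$.  The sum is below $2^{-5n}$, which proves
Theorem~\ref{thm:chain}.

\section{Solution for Inputs of Fixed Length}\label{sec:fixed}

This section proves Theorem~\ref{thm:fixed}.  The construction has two
layers.  The first is the chain, which turns a message into a long digest.
The second uses the digest to select $3\mu$ \emph{output cells}, and
returns the sum of their contents.  When a message becomes complete, its
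digest is unpredictable.  Many of its output cells are then still unused,
and the simulator can set them to agree with~$F$.

\subsection{The two layers}

An output cell has a name $(j,w,\gamma)$, with $j\in[3\mu]$,
$w\in\bits^b$, and a \emph{tag} $\gamma\in\bits^g$.  We give each cell its
own inputs of $\pi$, which we call \emph{addresses}.  An address begins
with a $g$-bit header encoding the kind of cell, the number $j$, and an
index within the cell.  The rest of the name takes at most
$b+2g\le n-g$ bits.

An output cell has $\kappa$ addresses, and its content is the
concatenation of their $n$-bit values under~$\pi$.  A link cell has $\nu$
pairs of addresses, where $\nu=\lceil(b+4\Lambda)/n\rceil=O(1)$.  Its
content is obtained by XORing the two values in each pair, concatenating
the results, and truncating to $b+4\Lambda$ bits.  (The pairs protect
against inverse queries.)  Each address not assigned so far forms a cell
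by itself.

On input $x$, we follow the path of $x$ through the $d$ levels, and
compute the \emph{digest}
\[ Z(x)=\bigoplus_{i<d}f_{K'_i}(x), \]
where $x$ is viewed as a node of level $d$.  From disjoint parts of the
digest, we read tags $\gamma_0,\dots,\gamma_{3\mu-1}$ and a sequence
$w_0,\dots,w_{3\mu-1}\in\bits^b$.  Then $C(x)$ is the XOR of the contents of
the output cells $(j,w_j,\gamma_j)$.  This takes
$2\nu d+3\mu\kappa=O(1/\eps)$ calls, and polynomial time.

The $w_j$ are too long to be read directly, so we generate them by an
expander walk, as in \cite{aks}.  Since $b$ is even, $\bits^b$ carries the
explicit $8$-regular Margulis--Gabber--Galil graph.  Its nontrivial
normalized eigenvalues have absolute value at most $5\sqrt2/8<2^{-1/6}$
\cite[Theorem 8.2]{hlw}.  We read $w_0$ from the digest, and obtain each
later $w_j$ from its predecessor by $6(g+1)$ moves, using three bits per
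move.  The walk and the tags use at most $s_0$ bits in all.

\begin{lemma}\label{lem:walk}
  Let $J\subseteq[3\mu]$, and let $W_j\subseteq\bits^b$ have density at
  most $2^{-g-1}$ for each $j\in J$.  If the bits defining the walk are
  uniform, then $w_j\in W_j$ for all $j\in J$ with probability at most
  $2^{-g|J|}$.
\end{lemma}

\begin{proof}
  The transition matrix between two indices of $J$ is the averaging
  operator plus a matrix of norm at most $2^{-g-1}$.  Restricting its rows
  and columns to the corresponding sets leaves norm at most $2^{-g}$.  The
  probability is a product of $|J|-1$ such matrices, evaluated between two
  restrictions of the constant unit vector.  Each of these has norm at
  most $2^{-(g+1)/2}$.
\end{proof}

\subsection{The simulator}

The simulator keeps a partial table $\rho$ for $\pi$, and always fills
whole cells.  If $\pi$ is a permutation, a value is \emph{available} when
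it does not yet occur in $\rho$.  If $\pi$ is a function, all values are
available.  To \emph{sample} an address is to give it a uniformly random
available value.

A query determined by $\rho$ is answered from $\rho$.  For any other
forward query, the simulator samples all addresses of the cell involved.
For any other inverse query $y$, it assigns $y$ to a uniformly random
undefined address, and samples the rest of that address's cell.  If the
cell just filled is a link cell, the simulator does the following before
answering.

\begin{enumerate}
\item It finds the newborn nodes, and the set $X$ of newly complete
  messages.  It aborts as soon as a bucket has more than $m$ live nodes,
  or if $|X|>m$.
\item It computes the output cells of each $x\in X$.  Such a cell is
  \emph{private} if it is unfilled and belongs to no other message
  of~$X$.  The simulator aborts if some $x$ has fewer than $\mu$ private
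  cells.  Otherwise it reserves the first $\mu$ private cells of each $x$,
  and samples all other unfilled output cells of these messages.
\item For each $x\in X$ it queries $F(x)$.  Then, for each $i\in[\kappa]$,
  it \emph{programs} the $i$th address in each of the $\mu$ reserved cells.
  That is, it samples these $\mu$ addresses, conditioned on the $i$th block
  of $C(x)$ being equal to the $i$th block of $F(x)$.
\end{enumerate}

Entries of $\rho$ never change.  So, unless the simulator aborts, $\rho$
determines $C(x)$ for every complete $x$, and this value is $F(x)$.

Fix an adversary making $q\le2^{(1-\eps)n}\le2^{n-6g}$ queries.  After it
has decided on its output, we let it read the whole path of each message
that it submitted to the construction.  This does not affect its advantage.
Its queries now fill at most $q(d+1)$ cells directly, and each of these
causes at most $3\mu m$ output cells to be filled.  Hence, at all times,
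\begin{equation}\label{eq:size}
  |\rho|\;\le\;q\,2^g\;\le\;2^{n-5g}\;\le\;2^{b-g-1}.
\end{equation}

Programming conditions on an XOR of $\mu$ sampled values.  We next show
that this XOR is extremely close to uniform.

\begin{lemma}\label{lem:xor}
  Suppose at least $(1-2^{-g})2^n$ values are available, and $\mu$ addresses
  are sampled.  The XOR of their values equals any given string with
  probability $(1\pm2^{-7n})2^{-n}$.
\end{lemma}

\begin{proof}
  For a function, the XOR is uniform.  For a permutation, let $A$ be the
  set of available values, $M=|A|$ and $\delta=2^{-g}$.  Let $\chi$ be a
  nontrivial character of $\bits^n$, and put
  $s=|\sum_{a\in A}\chi(a)|\le\delta2^n\le2\delta M$.  The expectation of
  $\chi$ on the XOR is $\binom M\mu^{-1}$ times the coefficient of $Y^\mu$ in
  \[ \prod_{a\in A}(1+\chi(a)Y)=(1-Y^2)^{(M-s)/2}(1\pm Y)^s . \]
  For any $R>0$, this coefficient has absolute value at most
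  $R^{-\mu}\exp(MR^2/2+sR)$.  Take $R=\mu/(2\delta M)$.  Since
  $\mu\le4\delta^2M$, the exponent is at most $3\mu/2$.  Using
  $\binom M\mu\ge(M/\mu)^\mu$, the expectation has absolute value at most
  $(2e^{3/2}\delta)^\mu\le2^{-g\mu/2}\le2^{-8n}$.  The claim follows by
  Fourier inversion.
\end{proof}

\paragraph{Implementation details.}
To program, sample $\mu-1$ addresses, give the last one the required value,
and start over if that value is unavailable.  This produces exactly the
conditional distribution.  By Lemma~\ref{lem:xor} and \eqref{eq:size}, each
attempt succeeds with probability at least $\frac12$.

We keep the live nodes and the filled link cells in search trees, indexed
by bucket.  The children of a newborn node are found by looking up its
bucket.  Each filled cell is last on the path of at most $m$ live nodes, so
$q$ queries create at most $mq$ live nodes, each in time $\poly(n)$.  The
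simulator therefore makes at most $mq=O(q/\eps^2)$ queries to $F$, and runs
in expected time $q\cdot\poly(n)$.

\subsection{Bounding the probability of aborting}

The contents of link cells are smooth.  Indeed, condition on the entire past
and on the address at which the cell is first touched.  In each pair, the
second value to be defined is sampled, even if the first came from an inverse
query.  By \eqref{eq:size}, it produces any given XOR with conditional
probability at most $2^{-n}/(1-2^{-g})$.  Over the $\nu$ pairs we lose a
factor $(1-2^{-g})^{-\nu}\le2$.  The number of steps is also bounded by
\eqref{eq:size}.  Thus Theorem~\ref{thm:chain} applies, and the simulator
aborts in item~1 with probability at most $2^{-5n}$.

For item~2, consider one step, and again take the new content
$(v^*,K^*,K'^*)$ to be uniform.  Condition on $v^*$ and $K^*$.  This fixes
$X$ and the paths of all its messages, and we may assume $|X|\le m$.  The new
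cell occurs exactly once on each of these paths.  So for $x\in X$, the digest
$Z(x)$ is $f_{K'^*}(x)$ plus a fixed string, where $K'^*$ is still uniform.

Let $W_j$ be the set of all $w$ such that some output cell $(j,w,\cdot)$ is
filled.  It has density at most $2^{-g-1}$, by \eqref{eq:size}.  If the $j$th
output cell of $x$ is not private, then $w_j(x)\in W_j$, or
$\gamma_j(x)=\gamma_j(x')$ for another $x'\in X$.  If $x$ has fewer than
$\mu$ private cells, one of these two reasons applies to a set $J$ of $\mu$
indices.  There are at most $2^{3\mu}$ such sets.  Fix one.

\begin{itemize}
\item By Lemma~\ref{lem:bias}, the bits defining the walk of $x$ take each
  value with at most twice the uniform probability.  By
  Lemma~\ref{lem:walk}, the first reason applies throughout $J$ with
  probability at most $2^{1-g\mu}$.
\item For the second reason, choose a message $x'$ for each $j\in J$, in at
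  most $m^\mu$ ways.  This gives $g\mu$ parity equations.  They are
  independent, because each involves a different bit of $f_{K'^*}(x)$.  By
  Lemma~\ref{lem:bias}, the probability is at most
  $m^\mu2^{1-g\mu}\le2^{1-g\mu/2}$.
\end{itemize}

So $x$ has too few private cells with probability at most
$2^{3\mu+2-g\mu/2}\le2^{2-g\mu/4}\le2^{2-4n}$.  We multiply by $2$ for
smoothness, and by $m\cdot q(d+1)\le2^n$ for the choice of the step and
of~$x$.  Adding the bound for item~1, the simulator aborts with probability
at most $2^{4-3n}$.

\subsection{Comparing the two worlds}

We finish with a randomness-mapping argument in the style of \cite{hkt}.  In
the ideal world, let each $F(x)$ be drawn when it is first needed.  A
\emph{run} is the sequence of outcomes of all random draws, where one act of
programming counts as one draw.  Consider a run that does not abort, and let
$\rho$ be its final table.  Every message on which $F$ was evaluated is
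complete at the end, thanks to the queries that we appended.  We make three
observations.

First, if $\pi$ extends $\rho$, the adversary receives the same answers in the
real world as in this run.  For queries to $\pi$ this is immediate, and for
queries to the construction it holds because $C(x)=F(x)$ on complete
messages.

Second, no $\pi$ extends the tables of two different runs that do not abort.
Look at the first draw in which they differ.  If it samples or programs, some
address gets two different values.  If it answers an inverse query, one value
gets two different preimages.  If it draws $F(x)$, the two tables determine
different values of $C(x)$.

Third, the probability of the run is almost exactly
$\Pr[\pi\text{ extends }\rho]$.  The latter is a product with one factor per
entry of $\rho$: the factor is $2^{-n}$ for a function, and the reciprocal of
the number of values still available for a permutation.  The probability of
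the run contains the same factors.  It also contains a factor $2^{-n}/p$ for
each act of programming, where $2^{-n}$ accounts for the corresponding block
of $F(x)$, and $p$ is the probability of the event conditioned on.  There are
at most $2^n$ such acts, so Lemma~\ref{lem:xor} gives
\[
  \Pr[\pi\text{ extends }\rho]\;\ge\;(1-2^{-7n})^{2^n}\Pr[\text{run}]
  \;\ge\;(1-2^{-6n})\Pr[\text{run}].
\]

Summing over runs, for each output $o\in\bits$ we obtain
\[
  \Pr_{\rm real}[o]\;\ge\;\Pr_{\rm ideal}[o]-\Pr[\text{abort}]-2^{-6n}.
\]
The advantage is thus at most $2^{4-3n}+2^{-6n}\le2^{-2n}$, which proves
Theorem~\ref{thm:fixed}.

\section{Solution for Long Inputs and Wide Permutations}\label{sec:long}

Theorem~\ref{thm:fixed} provides a primitive so wide that its birthday bound
is out of the adversary's reach.  We can now apply known modes to it.  We use
two results, each with a polynomial-time simulator.

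\begin{itemize}
\item Merkle--Damg{\aa}rd with a prefix-free encoding, a random compression
  function and a $w$-bit chaining value is indifferentiable from a random
  oracle with $w$-bit output.  The advantage is $O(\ell^2q^2/2^w)$ against $q$
  queries of at most $\ell$ blocks each \cite{cdmp}.
\item The $8$-round Feistel network with independent random round functions
  on $w$ bits is indifferentiable from a random permutation on $2w$ bits.  The
  advantage is $O(q^8/2^w)$ against $q$ queries \cite{dai}.
\end{itemize}

For Theorem~\ref{thm:main}, take $\kappa=7$ and $w=6n$, with message blocks of
$n$ bits.  One bit of each block marks whether it is the last, which makes the
encoding prefix-free.  Truncate the final output to $n$ bits.  For
Theorem~\ref{thm:perm}, take $\kappa=k+1$ and $w=kn$, and obtain the eight
round functions by writing the round number in the spare input block.  In both
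cases we apply Theorem~\ref{thm:fixed} with $\eps/2$ in place of $\eps$.  The
bounds on the number of calls are immediate.

Security follows by composition \cite{mrh}.  First replace $(C^\pi,\pi)$ by a
random function $F$ and our simulator.  The adversary together with the outer
mode makes $O(2^{(1-\eps)n})\le2^{(1-\eps/2)n}$ queries, so this changes its
output probability by at most $2^{-2n}$.  Then replace the outer mode and $F$
by the ideal object and the simulator of that mode.  The adversary together
with our simulator makes $O(2^{(1-\eps)n}/\eps^2)\le2^n$ queries, each of at
most $2^n$ blocks.  So this change costs $O(2^{4n-6n})$ in the first case, and
$O(2^{8n-10n})$ in the second.  The total is at most $2^{-n}$.

\section{Lower Bound for the Number of Calls}\label{sec:lb}

This section proves Theorem~\ref{thm:lb}.  The idea is that, with too few
calls per message, a modest number of queries to $\pi$ lets the adversary
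evaluate more messages than $\pi$ has random bits.  No simulator can make all
those values agree with~$F$.

Let $q=\lfloor2^{(1-\eps)n}\rfloor$.  We may assume that the construction makes
exactly $k\le L/(8\eps n)$ calls on every input, whatever answers it receives.
There are at most $2^{n+1}$ possible calls, counting both directions.

The adversary begins with all $2^L$ messages, and works in $k$ rounds.  At the
start of round $i$, it knows the $i$th call of each surviving message.  It makes
the $\lfloor q/(2k)\rfloor$ most popular of these calls, and discards the
messages that need any other.  The fraction surviving a round is at least
\[
  \frac{\lfloor q/(2k)\rfloor}{2^{n+1}}\;\ge\;\frac{2^{-\eps n}}{16k}
  \;\ge\;2^{-2\eps n},
\]
because $16k\le L\le2^{\eps n}$.  Hence at least
$2^{L-2\eps nk}\ge2^{3L/4}\ge2^{3n/2}$ messages survive all rounds.  The
adversary can compute the first output bit of each of them.  It then picks five
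survivors independently at random, queries the construction on them, and outputs
$1$ if all five predictions are right.  (It outputs $0$ if it ever receives a
malformed answer.)  This takes at most $q/2+5\le q$ queries.

In the real world, the output is always $1$.  In the ideal world, the survivors
and the predictions are determined by the simulator's answers, which form one of
at most $2^{n2^n}$ strings.  For a fixed string, Hoeffding's inequality shows
that $F$ agrees with three quarters of the predictions with probability at most
$\exp(-2^{3n/2}/8)$.  By a union bound, with probability at least $\frac34$ this
happens for no string at all.  So the adversary outputs $1$ with probability at
most $\frac14+(\frac34)^5<\frac12$, whatever the simulator does.

\end{document}
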